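\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}[lem]{Example}
\newtheorem{assum}[lem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Triple Collisions Of Rank-Based Continuous Semimartingales\\ With Discontinuous Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the absence of triple collisions in particle systems whose covariation matrix depends on names, ranks and positions, and may jump arbitrarily when ranks change. A collision of a given type occurs if and only if it occurs for one of the piecewise constant models obtained by freezing the coefficients at a point of that type. Between rank changes we require a modulus of continuity $o(1/\log(1/r))$, and this cannot be weakened to $O(1/\log(1/r))$. The criterion is explicit for three particles and, for any number of particles, for a large class of hybrid models. This addresses an open problem of Itkin and Larsson and contains both their theorem and the concavity criterion of Sarantsev. We also prove uniqueness in law for these systems, which settles a question about rank volatility stabilized models in Stochastic Portfolio Theory.
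\end{abstract}

\section{Introduction and Main Results}
Let $d\ge3$ and let $E\subseteq\R^d$ be open and connected. We study the particle system
\begin{equation}\label{eq:sde}
dX(t)=b(X(t))\,dt+c^{1/2}(X(t))\,dW(t),\qquad X(0)=x\in E,
\end{equation}
up to the time $\zeta$ by which it has left every compact subset of $E$. The drift is locally bounded. The matrix $c$ is nondegenerate and mildly regular as long as the order of the particles is fixed, but it may jump in any way when the order changes (Assumption~\ref{ass}). We ask whether three particles ever meet.

Freezing the one-sided limits of $c$ at a collision point $z$ produces a scale invariant diffusion with piecewise constant coefficients. Call $z$ \emph{attracting} if this diffusion can reach the subspace of configurations having all the ties of $z$. Our main result, Theorem~\ref{thm:main}, says that $X$ never visits a multiple collision point that is not attracting, and that near every attracting point it has a collision of the same type with positive probability. Thus \emph{triple collisions are absent if and only if no triple collision point is attracting}.

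We then make the criterion explicit. At a point where exactly three particles meet it is the sign of an integral (Proposition~\ref{prop:planar}). For a class of coefficients that we call balanced, the absence of all multiple collisions is equivalent to a family of linear inequalities (Theorem~\ref{thm:balanced}). For example, suppose that each particle receives an independent noise of variance $\sigma_k^2(x)$ while it has rank $k$, in addition to a correlated, state-dependent noise whose covariation does not jump. Then, whatever the latter noise is, there are no triple collisions if and only if
\begin{equation}\label{eq:concave}
\sigma_{k-1}^2(x)+\sigma_{k+1}^2(x)\le2\sigma_k^2(x)\quad\text{whenever }x\in E,\ x_{(k-1)}=x_{(k+1)},\ 2\le k\le d-1.
\end{equation}
The same estimates show that \eqref{eq:sde} is well posed in law (Theorem~\ref{thm:wellposed}).

The question matters in Stochastic Portfolio Theory (SPT) \cite{Fer}, where the absence of triple collisions reduces the dynamics of the ranked process to local times of neighbouring gaps \cite{BG}. Our starting point is the paper of Itkin and Larsson \cite{IL}. Their Theorem~4.3 rules out triple collisions for symmetric diffusions with continuous $c$, when $cp$ is locally Lipschitz for the invariant density $p$. In their Section~7 they ask for a method that decides the question for discontinuous volatilities beyond competing Brownian particles. Their later result for hybrid Jacobi processes \cite{IL2} also concerns continuous volatility.

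For competing Brownian particles the $\sigma_k$ are constants. There the necessity of \eqref{eq:concave} is due to Ichiba, Karatzas and Shkolnikov \cite{IKS}, and its sufficiency to Sarantsev \cite{Sar}, who also characterized when a reflected Brownian motion avoids the edges of an orthant. Comparison with Bessel processes gives sufficient conditions in further cases \cite{IK,BS,IS}. Bass and Pardoux \cite{BP} proved uniqueness in law for piecewise constant coefficients, and Gao \cite{Gao} treated piecewise continuous coefficients with a single interface. State-dependent volatilities that jump with the rank appear in \cite{IL3,GK}. Uniqueness for the named particles is listed as open in \cite[Remark~2.7]{IL3}, and the well-posedness results of \cite{GK} require the volatility to be free of either the state or the rank. We know of no earlier sharp collision criterion in this setting.

The main difficulty is that the frozen models are often critical, as planar Brownian motion is, so that weak convergence to them says nothing about hitting. We need a rate, and it must hold across all intersections of the discontinuity hyperplanes. Theorem~\ref{thm:stability} provides one that is linear in the size of the perturbation. It rests on a gap between two exponents: near an intersection, harmonic functions flatten faster than the number of visits grows. The induction over cones and the use of an angular Markov chain go back to \cite{BP}, and hitting criteria for scale invariant diffusions were studied by DeBlassie \cite{DeB}. We also use the compactness iteration of Caffarelli \cite{Caf} and the heat kernel argument of Nash \cite{Nash}. Using H\"older regularity to remove a singular set in a uniqueness proof is an idea found in Safonov \cite{Saf}.

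Section~\ref{sec:frozen} introduces the frozen diffusions and proves the stability estimate. Section~\ref{sec:construction} constructs $X$. Sections~\ref{sec:collisions} and~\ref{sec:explicit} contain the collision criteria and examples. Section~\ref{sec:SPT} gives applications to SPT, and Section~\ref{sec:conclusion} describes what remains open.

\subsection{Notation}
We write $e_1,\dots,e_d$ for the standard basis, $\boldsymbol1=\sum_ie_i$, $B_r(y)$ for an open ball, $\osc u=\sup u-\inf u$, and $\mathbb S^d_{++}$ for the symmetric positive definite matrices. The ranked coordinates of $x$ are $x_{(1)}\ge\dots\ge x_{(d)}$, and $r_k(x)$ is the name at rank $k$, with ties broken lexicographically. For a permutation $\tau$ let $E_\tau=\{x\in E:x_{\tau(1)}>\dots>x_{\tau(d)}\}$, with closure $\bar E_\tau$ in $E$. Let $\cH_x$ be the family of hyperplanes $\{y_i=y_j\}$ that contain $x$, and let $n(x)$ be the codimension of their intersection. The sets of multiple and of triple collision points are
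\[
M=\{x\in E:n(x)\ge2\},\qquad M_3=\{x\in E:x_i=x_j=x_k\text{ for some distinct }i,j,k\}\subseteq M.
\]

\section{Frozen Diffusions and a Stability Estimate}\label{sec:frozen}
\begin{assum}\label{ass}
The functions $b:E\to\R^d$, $c:E\to\mathbb S^d_{++}$ and $p:E\to(0,\infty)$ are Borel, and $b,c,c^{-1},p,1/p$ are locally bounded. With $a=cp$, for every $\tau$:
\begin{enumerate}[label=(\roman*)]
\item $a|_{E_\tau}$ has a continuous extension $a_\tau$ to $\bar E_\tau$;
\item on each compact subset of $\bar E_\tau$, the modulus of continuity of $a_\tau$ is $o(1/\log(1/r))$ as $r\downarrow0$.
\end{enumerate}
\end{assum}
Condition (ii) is weaker than H\"older or Dini continuity. The factor $p$ only represents a time change. Including it lets us cover every process of \cite{IL}, where $b=\operatorname{div}(cp)/2p$.

In the rest of this section $\lambda\in(0,1)$ is fixed and $\cH$ is a finite family of hyperplanes through the origin. Its \emph{chambers} are the components of the complement of its union. Let $F$ be the intersection of the hyperplanes, $n$ its codimension, $\pi$ the orthogonal projection on $F^\perp$, and $\rho(y)=|\pi y|$. We write $T_r$ for the first time at which $\rho$ equals $r$ along a path. Constants $C$ may change from line to line. Unless stated otherwise they depend only on $d,\lambda,\cH$.

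A symmetric matrix is \emph{elliptic} if its eigenvalues lie in $[\lambda,1/\lambda]$. An \emph{elliptic martingale} is a continuous martingale $Y$ with $d\langle Y\rangle(t)=\Sigma(t)\,dt$ and $\Sigma(t)$ elliptic. Starting points are deterministic; we apply estimates at stopping times by conditioning. The formulas of It\^o and Tanaka and Doob's inequality give the following.
\begin{enumerate}[label=(E\arabic*)]
\item The mean exit time from $B_r(Y(0))$ lies in $[r^2/C,Cr^2]$. If $n\ge1$ and $\rho(Y(0))\le r$, then $\E T_r+\E\sup_{t\le T_r}|Y(t)-Y(0)|^2\le Cr^2$.
\item The mean time spent before $t$ within distance $\epsilon$ of a hyperplane is at most $C\epsilon\sqrt t$.
\item $\rho(Y)$ is a submartingale. So from $\rho=r$ it reaches $R>r$ before $r/2$ with probability at least $r/2R$.
\end{enumerate}
By (E2) the values of coefficients on the hyperplanes play no role, and we ignore them.

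Let $a$ be a Borel function on $\R^d$ with elliptic values. A \emph{solution} for $a$ is an elliptic martingale with $\Sigma=a(Y)$. We call $a$ \emph{well posed} if solutions are unique in law from each starting point. A \emph{diffusion} with coefficient $a$ is a strong Markov family $(\P_y)$ of solutions. A locally bounded Borel function $u$ is \emph{harmonic} for it in an open set $O$ if $u(y)=\E_yu(Y(T))$ whenever $T$ is the exit time from a relatively compact open subset of $O$ containing $y$. We use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}[label=(\alph*)]
\item \cite{Kry} A diffusion with coefficient $a$ exists.
\item \cite{KS}, \cite[Section~V.7]{Bass} There are $\vartheta\in(0,1)$ and $C$, depending only on $d,\lambda$, such that if $u$ is harmonic in $B_{2r}(y)$, then $|u(x)-u(x')|\le C(|x-x'|/r)^\vartheta\osc_{B_{2r}(y)}u$ for $x,x'\in B_r(y)$. If also $u\ge0$, then $\sup_{B_r(y)}u\le C\inf_{B_r(y)}u$.
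\item \cite{BP} If $a$ is constant on each cell of a finite partition of $\R^d$ into polyhedra, it is well posed.
\item \cite{Gao,KK} If $a$ is uniformly continuous on each side of one hyperplane, it is well posed.
\end{enumerate}
\end{thm}

\begin{defn}
A \emph{frozen coefficient} is a function $A$ with elliptic values that is constant on each chamber. Its diffusion is denoted by $(\P^A_y)$, and its harmonic functions are called $A$-harmonic. When $n\ge2$ we call $A$ \emph{attracting} if $\P_y^A(T_0<\infty)>0$ for some $y\notin F$. The class $\cM(A,\eta)$ consists of the elliptic martingales with $|\Sigma(t)-A(Y(t))|\le\eta$ for almost every $t$.
\end{defn}

Both $(\P^A_y)$ and $\cM(A,\eta)$ are invariant under Brownian scaling and translation along $F$. A process that satisfies the conditions of $\cM(A,\eta)$ up to a stopping time can be continued by $\P^A$ to a member of that class. In particular, two frozen coefficients that agree on an open set have the same harmonic functions there. If $n\ge2$ the unit sphere of $F^\perp$ is connected, so (b) gives
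\begin{equation}\label{eq:harnack}
\sup_{\rho=r}u\le C\inf_{\rho=r}u
\end{equation}
for every nonnegative function $u$ of $\pi y$ that is $A$-harmonic in $\{r/2<\rho<2r\}$. Let $A^\epsilon$ be the convolution of $A$ with a smooth probability density supported in $B_\epsilon(0)$.

\begin{lem}\label{lem:conv}
Let $Y^j$ be elliptic martingales with $Y^j(0)\to y$, and let $\eta_j\to0$. Suppose that $|\Sigma^j(t)-A(Y^j(t))|\le\eta_j$ whenever $Y^j(t)$ is farther than $\eta_j$ from the hyperplanes. Then $Y^j$ converges in law to $\P_y^A$, together with its exit position from any ball or shell $\{r<\rho<R\}$, $r>0$, containing $y$.
\end{lem}
\begin{proof}
The laws are tight, and every limit is that of an elliptic martingale. For fixed $\epsilon$ and large $j$, (E2) gives $\E\int_0^t|\Sigma^j-A^\epsilon(Y^j)|\,ds\le t\eta_j+C\epsilon\sqrt t$. Since $A^\epsilon$ is continuous, we may let $j\to\infty$ and then $\epsilon\to0$ in the martingale problem. Every limit is therefore a solution for $A$, and equals $\P_y^A$ by Theorem~\ref{thm:known}(c). Near the boundary of the ball or shell, the radial coordinate has bounded drift and nondegenerate quadratic variation. It therefore crosses the boundary immediately on reaching it, and the exit position is almost surely a continuous function of the path.
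\end{proof}

\begin{lem}\label{lem:smooth}
Let $u$ be $A$-harmonic in $B_2(y)$ with $0\le u\le1$. On $B_{7/4}(y)$ it is the pointwise limit of smooth solutions $0\le u_\epsilon\le1$ of $\tr(A^\epsilon\nabla^2u_\epsilon)=0$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $|u(x)-u(x')|\le C|x-x'|$ if $x,x'\in B_1(y)$ and $x-x'\in F$;
\item if $n\le1$, then $|\nabla^2u_\epsilon|\le C$ on $B_1(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Solve the Dirichlet problem in $B_{7/4}(y)$ with boundary values $u$ and apply Lemma~\ref{lem:conv}. Now let $v$ be any solution of $Lv:=\tr(A^\epsilon\nabla^2v)=0$ in a ball, and let $e\in F$ be a unit vector. Then $\partial_ev$ is also a solution. For a cutoff function $\chi$ we have $L(\chi^2(\partial_ev)^2)\ge-C_\chi(\partial_ev)^2$, while $L(v^2)\ge2\lambda(\partial_ev)^2$. As in Bernstein's method, the maximum principle bounds $\partial_ev$ on a smaller ball by a multiple of $\sup|v|$, uniformly in $\epsilon$. This proves (i). Applied twice, it bounds the second derivatives along $F$, which proves (ii) for $n=0$.

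For $n=1$ choose coordinates with $F=\{y_1=0\}$ and suppose $|v|\le1$. Consider the bounded vector field $V=\partial_1+\sum_{j\ge2}(2A^\epsilon_{1j}/A^\epsilon_{11})\partial_j$. The functions $Vv-\partial_1v$ and
\[
V\partial_1v=-\sum_{j,k\ge2}A^\epsilon_{jk}\,\partial_{jk}v/A^\epsilon_{11}
\]
are bounded in the interior. On an integral curve of $V$ of small fixed duration, the mean value theorem gives a point where $Vv$ is bounded. So $\partial_1v$ is bounded at that point, and hence on the whole curve. This is an interior estimate for the full gradient. Apply it to $\partial_ju_\epsilon$ for $j\ge2$, and read off $\partial_{11}u_\epsilon$ from the equation.
\end{proof}

For a path starting outside $F$, let $S_0=0$ and let $S_{k+1}$ be the first time after $S_k$ at which $\rho$ has doubled or halved.

\begin{lem}\label{lem:index}
Let $n\ge2$. For each frozen $A$ there are a number $\gamma=\gamma(A)$ and a function
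$U(y)=\log_2\rho(y)+\phi(\pi y/\rho(y))$ such that
\[
\E_y^AU(Y(S_1))=U(y)+\gamma,\qquad y\notin F.
\]
Here $\|\phi\|_{C^\vartheta}\le C_0$, with $C_0$ independent of $A$. The coefficient $A$ is attracting if and only if $\gamma<0$, and then $F$ is hit almost surely from every point.
\end{lem}
\begin{proof}
For $\theta$ in the unit sphere of $F^\perp$ let $g(\theta)=\E^A_\theta\log_2\rho(Y(S_1))$, and let $Q(\theta,\cdot)$ be the law of the direction of $\pi Y(S_1)$. By \eqref{eq:harnack}, $Q(\theta,\cdot)\le CQ(\theta',\cdot)$ for all $\theta,\theta'$, so $\osc Qf\le(1-1/C)\osc f$. Hence $Q^kg$ converges uniformly, at a geometric rate, to a constant $\gamma$. The bounded function $\phi=\sum_{k\ge0}(Q^kg-\gamma)$ satisfies $g+Q\phi=\phi+\gamma$. By scaling this is the required identity. The function
\begin{equation}\label{eq:v}
v(y)=\E^A_yU(Y(T_{1/2}\wedge T_2))
\end{equation}
is bounded and $A$-harmonic in $\{1/2<\rho<2\}$, and equals $\phi+\gamma$ on the unit sphere. This gives the H\"older bound.

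The sequence $U(Y(S_k))-k\gamma$ is a martingale with bounded increments. If $\gamma\ge0$, then $U(Y(S_k))$ cannot tend to $-\infty$, as it would on $\{T_0<\infty\}$. If $\gamma<0$, the law of large numbers gives $\rho(Y(S_k))\to0$. Then $\rho$ is bounded before $\lim S_k$. This limit is therefore finite by (E1), and it equals $T_0$.
\end{proof}

The strict inequality $\beta'<\beta$ in the next lemma drives all of our results.

\begin{lem}\label{lem:gap}
Let $n\ge2$ and let $A$ be frozen. There are $0<\beta'<\beta<1$, $\eta_0>0$ and $C$, all depending on $A$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Let $w\in F$, and let $u$ be harmonic in $B_R(w)$ for a diffusion whose coefficient is within $\eta_0$ of $A$. Then $\osc_{B_r(w)}u\le C(r/R)^\beta\osc_{B_R(w)}u$ for $r\le R$.
\item Let $Y\in\cM(A,\eta_0)$, $\rho(Y(0))<R$ and $0<2s<R$. The mean number of passages from $\{\rho\le s\}$ to $\{\rho=2s\}$ before $T_R$ is at most $C(R/s)^{\beta'}$. The mean time spent in $\{\rho\le s\}$ before $T_R$ is at most $Cs^2(R/s)^{\beta'}$.
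\end{enumerate}
\end{lem}
\begin{proof}
In Steps 1--4 we work under $\P^A$.

\emph{Step 1: the escape exponent.} Let $h_K(y)=\P_y(T_K<T_0)$, and let $\underline h(K)$ and $\overline h(K)$ be its infimum and supremum on $\{\rho=1\}$. By scaling and the strong Markov property, $\underline h$ is supermultiplicative and $\overline h$ is submultiplicative. By \eqref{eq:harnack}, $\overline h(K)\le C\underline h(K)$ for $K\ge2$. With $\theta=\pi Y/\rho$, the drift of $\rho^{1-\lambda^2}$ before $T_0$ has the sign of
\[
\tr(\pi\Sigma)-(1+\lambda^2)\theta^\top\Sigma\theta\ge(n-1)\lambda-\lambda\ge0.
\]
So $\underline h(K)\ge K^{\lambda^2-1}$. Fekete's lemma now yields $\alpha\in[0,1)$ with
\[
\underline h(K)\le K^{-\alpha}\le\overline h(K)\le C\underline h(K),\qquad K\ge2.
\]

\emph{Step 2: direct escapes.} Let $q_K=\inf_{\rho(y)=1}\P_y(T_K<T_{1/2})$. We claim that
\begin{equation}\label{eq:q}
q_K\ge\frac{K^{-\alpha}}{C\log K}
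\end{equation}
for all large powers $K$ of $2$. Suppose first that $A$ is attracting. Then $\overline h(2)<1$. Otherwise \eqref{eq:harnack}, applied to $1-h_2$, would give $\underline h(2^k)=1$ for all $k$, and $F$ would never be hit. Splitting at $T_{1/2}$ and using \eqref{eq:harnack} gives $\overline h(K)\le Cq_K+\overline h(2)\overline h(K)$, which implies \eqref{eq:q}.

If $A$ is not attracting, then $\alpha=0$ and $U(Y(S_k))$ is a submartingale. Fix an integer $m\ge2C_0$. By optional stopping, from $\rho=2^m$ the level $K$ is reached before $1/2$ with probability at least $1/(1+\log_2K)$. Together with (E3) this gives \eqref{eq:q}.

\emph{Step 3: functions of $\pi y$.} Let $v(y)=\E_yf(\pi Y(T_K))$, with $f$ bounded and $K\ge2$. We claim that for some $\delta>0$,
\begin{equation}\label{eq:trans}
\osc_{\{\rho\le1\}}v\le CK^{-\alpha-\delta}\osc f.
\end{equation}
Subtract a constant so that $v=0$ on $F$. For $0<r\le K$ let $I(r)$ be the smallest closed interval containing the values of $v/h_K$ on $\{\rho=r\}$, and let $m(r)$ be its left endpoint. Both $g=v$ and $g=h_K$ satisfy
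\[
g(y)=\E_y[g(Y(T_r));\,T_r<T_0],\qquad0<\rho(y)\le r.
\]
So $v/h_K\in I(r)$ on all of $\{0<\rho\le r\}$. Applying \eqref{eq:harnack} on $\{\rho=r/2\}$ to $v-m(r)h_K$ and to $h_K$ gives $|I(r/2)|\le(1-C^{-2})|I(r)|$. Since $|I(K)|\le\osc f$, we get $|I(1)|\le CK^{-\delta}\osc f$. Finally $0\in I(1)$, because $\E_0v(Y(T_1))=v(0)=0$. Hence $|v|\le|I(1)|\,\overline h(K)$ on $\{\rho\le1\}$, which proves \eqref{eq:trans}.

\emph{Step 4: all $A$-harmonic functions.} Let $0\le u\le1$ be $A$-harmonic in $B_2(0)$, and let $\Omega(r)$ be its oscillation on $\bar B_r(0)$. For $2r\le R\le1/2$ set $v(y)=\E_yu(\pi Y(T_R))$, and let $T$ be the exit time from $B_1(0)$. If $|y|\le r$, then $u(y)=\E_yu(Y(T\wedge T_R))$. Lemma~\ref{lem:smooth}(i) and (E1) give
\[
|u(y)-v(y)|\le C\,\E_y|Y(T_R)-\pi Y(T_R)|+\P_y(T\le T_R)\le CR.
\]
By \eqref{eq:trans} and scaling,
\begin{equation}\label{eq:iterate}
\Omega(r)\le C(r/R)^{\alpha+\delta}\Omega(R)+CR.
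\end{equation}
Choose $\alpha<\beta'<\beta<\beta''<\min(1,\alpha+\delta)$. Taking $R=Kr$ with $K$ large and fixed gives
\[
r^{-\beta''}\Omega(r)\le(Kr)^{-\beta''}\Omega(Kr)+CKr^{1-\beta''}.
\]
The last term is summable along geometric sequences, so $\Omega(r)\le Cr^{\beta''}$.

\emph{Step 5: perturbation.} Fix $r_0<1$ so small that the last bound is strictly less than $(r_0/2)^\beta$ at $r=r_0$. For small $\eta_0$, every $0\le u\le1$ that is harmonic in $B_2(0)$ as in (i) has $\osc_{B_{r_0}(0)}u\le(r_0/2)^\beta$. Indeed, by Theorem~\ref{thm:known}(b), counterexamples with $\eta_0\to0$ would have a locally uniformly convergent subsequence. Its limit would be $A$-harmonic by Lemma~\ref{lem:conv}, contradicting Step~4. Scaling, translation and iteration give (i).

By \eqref{eq:q} we can fix $K$ with $q_K>K^{-\beta'}$. By Lemma~\ref{lem:conv} and compactness of the unit sphere of $F^\perp$, for small $\eta_0$ every $Y\in\cM(A,\eta_0)$ goes from $\rho=r$ to $Kr$ before $r/2$ with probability at least $K^{-\beta'}$. Iterating, it goes from $2s$ to $R$ before $s$ with probability at least $C^{-1}(s/R)^{\beta'}$. The number of passages is thus dominated by a geometric variable of the required mean. Each passage has conditional mean duration at most $Cs^2$ by (E1).
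\end{proof}

\begin{thm}[Stability]\label{thm:stability}
There is $C=C(d,\lambda,\cH)$ with the following property. Let $A$ be frozen, let $u$ be $A$-harmonic in $B_{2r}(y)$, and let $Y\in\cM(A,\eta)$ start at $y$. For every stopping time $S$ not exceeding the exit time from $B_r(y)$,
\[
|\E u(Y(S))-u(y)|\le C\eta\osc_{B_{2r}(y)}u.
\]
\end{thm}
\begin{proof}
We may take $r=1$ and $0\le u\le1$. We use induction on $n$. If $n\le1$, It\^o's formula and Lemma~\ref{lem:smooth}(ii) give
\[
|\E u_\epsilon(Y(S))-u_\epsilon(y)|\le C\,\E\int_0^S\big(\eta+|A-A^\epsilon|(Y(t))\big)\,dt,
\]
and we let $\epsilon\to0$ using (E1) and (E2).

Let $n\ge2$. The frozen coefficients form a compact set. So it suffices to fix one of them, $A_0$, take the constants of Lemma~\ref{lem:gap} for $A_0$, and treat all $A$ within $\eta_0/2$ of $A_0$. We may assume $\eta\le\eta_0/2$, since otherwise the claim holds with $C=2/\eta_0$. Then Lemma~\ref{lem:gap} applies to $u$ and to $Y$.

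If a subfamily of $\cH$ has intersection $F$, then the largest distance to one of its members is a norm on $F^\perp$. Hence there is $\kappa\in(0,1/8]$ such that, for every $x\notin F$, the hyperplanes meeting $B_{2\kappa\rho(x)}(x)$ have an intersection of codimension less than $n$. On this ball $A$ agrees with a frozen coefficient for that subfamily, so the induction hypothesis applies there.

For $\epsilon<\kappa$ set $\ell(x)=\max\{\epsilon,\kappa\min(\rho(x),1)\}$. For $x\in B_1(y)$ we have
\begin{equation}\label{eq:localosc}
\osc_{B_{2\ell(x)}(x)}u\le C\ell(x)^\beta.
\end{equation}
This is trivial if $\rho(x)>1/4$. Otherwise apply Lemma~\ref{lem:gap}(i) in $B_{1/2}(w)$, where $w$ is the point of $F$ nearest to $x$.

Cut the path into steps: a step beginning at $x$ ends on leaving $B_{\ell(x)}(x)$. Consider the steps that begin before $S$. They end before the exit time $T$ from $B_2(y)$, and their number has finite mean. By \eqref{eq:localosc} and the induction hypothesis, the conditional mean increment of $u(Y(\cdot\wedge S))$ over a step is at most $C\eta\,\ell(x)^\beta$ in absolute value if $\ell(x)>\epsilon$. It is at most $C\epsilon^\beta$ if $\ell(x)=\epsilon$. A step has conditional mean duration at least $\ell(x)^2/C$, and during it $\ell(Y)$ changes by less than a factor $2$. Summing over the steps gives
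\[
|\E u(Y(S))-u(y)|\le C\eta\,\E\int_0^T\min(\rho(Y),1)^{\beta-2}\,dt+C\epsilon^{\beta-2}\,\E\int_0^T1_{\{\rho(Y)\le2\epsilon/\kappa\}}\,dt.
\]
If $B_2(y)$ meets $\{\rho\le1\}$, then $T\le T_5$. So in every case Lemma~\ref{lem:gap}(ii) bounds the mean time in $\{\rho\le s\}$ before $T$ by $Cs^{2-\beta'}$, for $s\le1$. For small $\epsilon$ the right side is therefore at most
\[
C\eta\sum_{k\ge0}2^{-k(\beta-\beta')}+C\epsilon^{\beta-\beta'}.
\]
Letting $\epsilon\to0$ completes the induction.
\end{proof}

\section{Construction of the Process}\label{sec:construction}
We first remove $b$ and $p$. Let $O$ be a relatively compact open subset of $E$, and stop $X$ on leaving $O$. The exit time is almost surely finite both with and without the drift, by It\^o's formula for $e^{\mu x_1}$ with $\mu$ large. So Girsanov's theorem removes the drift by an equivalent change of measure. The clock $\int dt/p(X(t))$ then turns the process into a stopped elliptic martingale with $\Sigma=a(Y)$, for some $\lambda$ depending on $O$. Both operations are invertible on laws, and neither affects whether a set is hit with positive probability. We call the result the \emph{reduced process}.

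\begin{thm}[Well-posedness]\label{thm:wellposed}
Under Assumption~\ref{ass}, even without condition (ii), equation \eqref{eq:sde} has a weak solution on $[0,\zeta)$ for each $x\in E$, and its law $\P_x$ is unique.
\end{thm}
\begin{proof}
We use the localization principle \cite[Section~6.6]{SV}: if near each point of an open set a coefficient agrees with a well-posed one, then its solutions are unique in law until they leave that set. We shall prove the following claim.

\emph{If $a$ has elliptic values and extends continuously from each chamber of $\cH$ to its closure, then $a$ is well posed.}

For a point $z$ and small $r$, let $a^{z,r}(y)$ be the value of $a$ at the point of $\bar B_r(z)$ nearest to $y$. This coefficient agrees with $a$ near $z$. It is uniformly continuous on each chamber of the family of hyperplanes through $z$, and it converges uniformly to a frozen coefficient as $r\to0$. The same construction applies to the function $a$ of Assumption~\ref{ass}. So the claim gives uniqueness for the reduced process in each $O$. Existence follows from Theorem~\ref{thm:known}(a), and the stopped laws are consistent as $O\uparrow E$.

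We prove the claim by induction on $n$. For $n\le1$ use localization and Theorem~\ref{thm:known}(d). Let $n\ge2$. The induction hypothesis covers $a^{z,r}$ for $z\notin F$. Replacing $a$ by $a^{z,r}$ with $z\in F$, we may thus assume that $a$ is within $\eta_0$ of a frozen $A$, with $\eta_0$ as in Lemma~\ref{lem:gap}. By induction and localization again, solutions for $a$ are unique in law until $T_0$.

Take a diffusion with coefficient $a$, a bounded continuous $f$ and $\mu>0$, and put
\[
u(y)=\E_y\int_0^\infty e^{-\mu t}f(Y(t))\,dt.
\]
On $B_R(w)$, $w\in F$, the function $u$ is within $CR^2$ of the harmonic function with the same boundary values. By Lemma~\ref{lem:gap}(i), its oscillation satisfies \eqref{eq:iterate} with $\beta$ in place of $\alpha+\delta$. The same iteration shows, for fixed $\beta_1\in(\beta',\beta)$, that
\begin{equation}\label{eq:resolvent}
|u(y)-u(w)|\le C|y-w|^{\beta_1},\qquad y\in\R^d,\ w\in F.
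\end{equation}
Here $C$ also depends on $A$, $f$ and $\mu$.

Now let $Y$ be any solution from $y$, fix $R>\rho(y)$, and set
\[
V(t)=e^{-\mu t}u(Y(t))+\int_0^te^{-\mu t'}f(Y(t'))\,dt'.
\]
For small $s$, split $[0,T_R]$ into the passages from $\{\rho\le s\}$ to $\{\rho=2s\}$ and the remaining intervals. Each remaining interval ends at the exit from $\{s<\rho<R\}$. During it $Y$ has the conditional law of the chosen diffusion, so the increment of $V$ has conditional mean zero. Over a passage, the conditional mean absolute increment is at most $Cs^{\beta_1}$, by \eqref{eq:resolvent} and (E1). Lemma~\ref{lem:gap}(ii) gives
\[
|\E V(T_R)-u(y)|\le Cs^{\beta_1}(R/s)^{\beta'}.
\]
Letting $s\to0$ and then $R\to\infty$ yields $\E\int_0^\infty e^{-\mu t}f(Y(t))\,dt=u(y)$. So for every $y$, all solutions from $y$ have the same one-dimensional distributions. This implies uniqueness in law \cite[Section~6.2]{SV}.
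\end{proof}

\section{The Study of Collisions}\label{sec:collisions}
We begin with two consequences of Theorem~\ref{thm:stability}, in the setting of Section~\ref{sec:frozen} with $n\ge2$. Their constants do not depend on $A$.

\begin{lem}\label{lem:onestep}
If $Y\in\cM(A,\eta)$ starts at $y\notin F$, then $|\E U(Y(S_1))-U(y)-\gamma(A)|\le C\eta$.
\end{lem}
\begin{proof}
Scale so that $\rho(y)=1$. Let $D$ be the distance to the boundary of the shell $\{1/2<\rho<2\}$. Put $f_1=4-\rho^2$ and $f_2=2^m-\rho^{-m}$ with $m$ large. In the shell these functions are positive, their gradients are bounded away from zero, and $\min(f_1,f_2)$ is comparable to $D$. Along any elliptic martingale their drifts are at most $-1/C$. Set $\mu=\vartheta/2$. Then $f_i^\mu$ has drift at most $-f_i^{\mu-2}/C$. So from any starting point in the shell, the exit time $T$ satisfies
\begin{equation}\label{eq:layer}
\E T\le CD(Y(0)),\qquad\E\int_0^TD(Y(t))^{\mu-2}\,dt\le C.
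\end{equation}
For the function $v$ in \eqref{eq:v}, the first bound and the H\"older continuity of $U$ give
\[
|v(x)-U(x)|\le C\,\E^A_x|Y(T)-x|^\vartheta\le CD(x)^\mu.
\]
Hence $v$ attains its boundary values continuously, and $\osc_{B_{D(x)/2}(x)}v\le CD(x)^\mu$.

Cut the path into steps, a step from $x$ ending on leaving $B_{D(x)/4}(x)$. The step times increase to $T$. By Theorem~\ref{thm:stability}, the conditional mean increment of $v(Y)$ over a step is at most $C\eta D(x)^\mu$ in absolute value. Summing as in the proof of that theorem and using \eqref{eq:layer}, we get $|\E U(Y(T))-v(y)|\le C\eta$. Finally, $v(y)=U(y)+\gamma(A)$.
\end{proof}

\begin{lem}\label{lem:ruin}
Suppose that $A$ is not attracting. Let $Y\in\cM(A,\eta)$ with $\log_2\rho(Y(0))=l\in(l_0,l_1)$, where $\Delta=l_1-l_0\ge1$. Then
\[
\P(T_{2^{l_0}}<T_{2^{l_1}})\le\frac{l_1-l+C}{\Delta}+C\eta\Delta.
\]
\end{lem}
\begin{proof}
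We may assume that $\eta\Delta$ is small. Fix an integer $m\ge2C_0+1$. Observe $Y$ at time zero and at the successive times at which $\log_2\rho$ has moved by $m$, and let $U_j$ be the $j$th observed value of $U(Y)$. By (E3), the number of doublings and halvings between two observations has conditional mean at most $C$. Since $\gamma(A)\ge0$, Lemma~\ref{lem:onestep} shows that $U_{j+1}-U_j$ has conditional mean at least $-C\eta$. Also $1\le|U_{j+1}-U_j|\le C$.

Let $J$ index the first observation with $\log_2\rho\notin(l_0+m,l_1)$. For $j<J$ we have $0\le U_j-l_0\le C\Delta$. So the conditional mean increment of $(U_j-l_0)^2$ is at least $1-C\eta\Delta\ge1/2$. It follows that $\E J\le C\Delta^2$, and hence $\E U_J\ge l-C-C\eta\Delta^2$. On the other hand $U_J\le l_1+C$ always, and $U_J\le l_0+C$ on $\{T_{2^{l_0}}<T_{2^{l_1}}\}$. Comparing the bounds proves the lemma.
\end{proof}

We return to \eqref{eq:sde}. Let $z\in M$. Each chamber of $\cH_z$ contains exactly one set $E_\tau$ with $z\in\bar E_\tau$. Let $A_z$ equal $a_\tau(z)$ on that chamber. We call $z$ \emph{attracting} if the frozen coefficient $A_z$ is attracting for the family $\cH_z$, that is, if $\gamma(A_z)<0$.

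\begin{thm}[Collision Criterion]\label{thm:main}
Let Assumption~\ref{ass} hold and let $x\in E$.
\begin{enumerate}[label=(\roman*)]
\item $\P_x$-almost surely, every point of $M$ that $X$ visits during $(0,\zeta)$ is attracting.
\item If $z\in M$ is attracting and $r>0$, then with positive $\P_x$-probability there is $t\in(0,\zeta)$ such that $X(t)\in B_r(z)$ and $\cH_{X(t)}=\cH_z$.
\end{enumerate}
In particular,
\[
\P_x\big(X(t)\in M_3\text{ for some }t\in(0,\zeta)\big)=0\quad\Longleftrightarrow\quad\gamma(A_z)\ge0\text{ for every }z\in M_3.
\]
\end{thm}
\begin{proof}
(i) Fix $\cH$ with $n\ge2$. The set $\{z\in E:\cH_z=\cH\}$ is $\sigma$-compact. Let $Z\ne\emptyset$ be the set of non-attracting points in one of its compact subsets. It suffices to show that the reduced process $Y$, in a relatively compact open set $O\supset\bar Z\cup\{x\}$, avoids $\bar Z$ at positive times. Put $D=\dist(\cdot,Z)$, and note that $D\ge\rho$. We claim that for all large $N$,
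\begin{equation}\label{eq:block}
\text{from }D=2^{-N},\text{ the level }D=2^{-N/2}\text{ is reached before }D=2^{-2N}\text{ with probability}\ge\tfrac12.
\end{equation}

Choose $z\in Z$ within $2^{1-N}$ of the starting point. For large $N$ the ball $B_{2^{-N/4}}(z)$ lies in $O$ and meets no collision hyperplane outside $\cH$. On this ball $|a-A_z|\le\eta_N$, where $N\eta_N\to0$ uniformly in $z$ by Assumption~\ref{ass}(ii). Continue $Y$ by $\P^{A_z}$ after it leaves the ball, so that $Y\in\cM(A_z,\eta_N)$. By (E1), this changes the path before $T_{2^{-N/2}}$ with probability at most $C2^{-N/2}$.

First run $Y$ until $\rho\ge2^{-9N/8}$. By (E1), the probability that it moves by $2^{-N-1}$ during this time is at most $C2^{-N/4}$. At the end $\log_2\rho\in[-9N/8,-N]$. By Lemma~\ref{lem:ruin}, the probability that $\rho$ then reaches $2^{-2N}$ before $2^{-N/2}$ is at most
\[
\frac{9/8-1/2}{3/2}+\frac CN+CN\eta_N=\frac5{12}+o(1).
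\]
Since $D\ge\rho$, this proves \eqref{eq:block}.

Record the successive distinct levels $D=2^{-2^k}$ that $Y$ visits. By \eqref{eq:block} there is $k_0$ such that the index $k$, stopped on reaching $k_0$ from above, is a nonnegative supermartingale with steps $\pm1$. It converges, so it reaches $k_0$ after finitely many steps. Thus from any level $k>k_0$ the process returns to level $k_0$ without touching $\bar Z$. A continuous path crosses between levels $k_0$ and $k_0+1$ only finitely often in a bounded time interval. So $\bar Z$ is never reached from outside. Finally, by (E2), every positive time is preceded by a rational time at which $Y\notin F$. This covers starting points in $\bar Z$.

(ii) Take $\cH=\cH_z$ and $\gamma=\gamma(A_z)<0$. Decrease $r$ so that $\bar B_r(z)\subset E$ meets no other collision hyperplane, and so that $|a-A_z|\le\eta$ on this ball, with $C\eta\le|\gamma|/2$ in Lemma~\ref{lem:onestep}. For $Y\in\cM(A_z,\eta)$ started outside $F$, the sequence $U(Y(S_k))-k\gamma/2$ is a supermartingale with bounded increments. As in Lemma~\ref{lem:index}, $T_0<\infty$ almost surely. Azuma's inequality gives $K$, independent of $Y$, such that $\P(T_{K\rho(Y(0))}<T_0)\le1/4$. If $Y(0)\in B_s(z)$ with $s$ small, then by (E1) the probability of leaving $B_r(z)$ before $T_{Ks}$ is at most $1/4$.

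So from any point of $B_s(z)\setminus F$, the reduced process hits $F\cap B_r(z)$ with probability at least $1/2$. Take $O$ connected and containing $x$ and $\bar B_r(z)$. An elliptic martingale started in $O$ reaches any nonempty open subset of $O$ before leaving $O$ with positive probability; this is the support theorem \cite[Section~I.8]{Bass}. Applying it to $B_s(z)\setminus F$ proves (ii).
\end{proof}

The regularity assumption is sharp. The next example adapts a construction of Gilbarg and Serrin \cite{GS}.

\begin{eg}[The Logarithmic Threshold]\label{eg:sharp}
Let $d=3$, $F=\R\boldsymbol1$, $E=\{\rho<e^{-1}\}$, $b=0$, $p=1$, and
\[
c(x)=I+\frac{2}{\log(1/\rho(x))}\,\frac{(\pi x)(\pi x)^\top}{\rho(x)^2},\qquad c=I\text{ on }F.
\]
Then $c$ is continuous with modulus $O(1/\log(1/r))$. Every frozen diffusion is a Brownian motion, so no point is attracting. However, for a function $w$ of $l=\log(1/\rho)$ we have
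\[
\tr(c\nabla^2w)=\rho^{-2}\big((1+2/l)w''+(2/l)w'\big).
\]
This vanishes for $w=1/(2+l)$, which equals $0$ on $F$ and $1/3$ on $\partial E$. By optional stopping, from $x\in E\setminus F$ a triple collision occurs with probability $1-3/(2+\log(1/\rho(x)))>0$.
\end{eg}

\section{Explicit Criteria}\label{sec:explicit}
Suppose first that $n(z)=2$, so that the ties of $z$ are one triple or two pairs. Take polar coordinates $(\rho,\theta)$ in the plane $F^\perp$. Let $A_{rr},A_{r\theta},A_{\theta\theta}$ be the entries of $A=A_z$ in the orthonormal polar frame. They are $2\pi$-periodic functions of $\theta$. Define
\[
q=\frac{A_{r\theta}}{A_{\theta\theta}},\qquad g=1-\frac{A_{rr}}{A_{\theta\theta}},\qquad w(\theta)=\int_\theta^{\theta+2\pi}\exp\Big(2\int_\theta^sq\Big)ds,\qquad\Gamma(z)=\int_0^{2\pi}g\,w\,d\theta.
\]
The following computation for a planar scale invariant diffusion is of the kind carried out in \cite{DeB}.

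\begin{prop}\label{prop:planar}
A point $z$ with $n(z)=2$ is attracting if and only if $\Gamma(z)<0$. Hence, under Assumption~\ref{ass}, the condition $\Gamma\ge0$ on $M_3\cap\{n=2\}$ is necessary for the absence of triple collisions. For $d=3$ it is also sufficient.
\end{prop}
\begin{proof}
For $V=\log\rho+\psi(\theta)$ we have $\tr(A\nabla^2V)=\rho^{-2}A_{\theta\theta}(g+\psi''-2q\psi')$. The operator $\psi\mapsto\psi''-2q\psi'$, from periodic $H^2$ to $L^2$, has Fredholm index zero, and its kernel consists of the constants. The function $w$ is positive and periodic, and $w'+2qw$ is constant. So the range of the operator is the orthogonal complement of $w$. We can therefore choose $\psi$ with
\[
g+\psi''-2q\psi'=\Gamma(z)\Big/\int_0^{2\pi}w.
\]
Then $\psi$ is $C^1$, and $\psi''$ is bounded and piecewise continuous. By mollification and (E2), It\^o's formula applies to $V(Y)$ under $\P^A$ on $[0,T_0)$. Let $N$ be the local martingale part, so that $d\langle N\rangle\le C\rho^{-2}dt$.

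If $\Gamma(z)\ge0$, then $V(Y)\ge V(Y(0))+N$ cannot tend to $-\infty$, so $T_0=\infty$. If $\Gamma(z)<0$, then $V(Y)\le V(Y(0))+N-\epsilon\langle N\rangle$ for some $\epsilon>0$. Thus $\rho(Y)$ is bounded on $[0,T_0)$, and $T_0<\infty$ by (E1). The remaining assertions follow from Theorem~\ref{thm:main}.
\end{proof}

For $d\ge4$ the points with $n(z)\ge3$ must also be considered. We now identify a class in which they need no separate check. Define the covariations of the gaps by
\[
G^\tau_{kl}(x)=(e_{\tau(k)}-e_{\tau(k+1)})^\top a_\tau(x)(e_{\tau(l)}-e_{\tau(l+1)}),\qquad1\le k,l\le d-1.
\]

\begin{defn}
The coefficient $a$ is \emph{balanced} if $G^\tau_{kk}=G^{\tau'}_{kk}$ on $\bar E_\tau\cap\bar E_{\tau'}$ whenever $\tau'$ arises from $\tau$ by exchanging the names at ranks $k$ and $k+1$. If $n(z)=2$, let $k<l$ be the two ranks with $z_{(k)}=z_{(k+1)}$ and $z_{(l)}=z_{(l+1)}$, and set
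\[
\Lambda(z)=-\sum_{\tau:\,z\in\bar E_\tau}\Big(4G^\tau_{kl}(z)+1_{\{l=k+1\}}\big(G^\tau_{kk}(z)+G^\tau_{ll}(z)\big)\Big).
\]
\end{defn}
Balance means that the variance of a gap does not jump when that same gap closes. All other entries may jump.

We record the geometric meaning of $\Lambda$. The chambers at $z$ are wedges of angle $\xi=\pi/3$ if $l=k+1$, and $\xi=\pi/2$ otherwise. The inward unit normals of a wedge are $\nu=(e_{\tau(k)}-e_{\tau(k+1)})/\sqrt2$ and $\nu'=(e_{\tau(l)}-e_{\tau(l+1)})/\sqrt2$. The unit vectors pointing from the edge into the two walls are $t=(\nu'+\nu\cos\xi)/\sin\xi$ and $t'=(\nu+\nu'\cos\xi)/\sin\xi$. Substitution gives
\begin{equation}\label{eq:wedge}
\sum_{\text{wedges}}\big(\nu^\top A_zt+\nu'^\top A_zt'\big)=-\frac{\Lambda(z)}{4\sin\xi}.
\end{equation}
Inside a wedge $A_{r\theta}'=A_{\theta\theta}-A_{rr}$. Integrating over each wedge and using \eqref{eq:wedge}, we get
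\begin{equation}\label{eq:average}
\int_0^{2\pi}(A_{\theta\theta}-A_{rr})\,d\theta=\frac{\Lambda(z)}{4\sin\xi}.
\end{equation}

\begin{lem}\label{lem:balanced}
Let $a$ be balanced and let $z\in M$.
\begin{enumerate}[label=(\roman*)]
\item If $n(z)=2$, then $z$ is attracting if and only if $\Lambda(z)<0$.
\item If $n(z)\ge3$, and $\Lambda\ge0$ at all points near $z$ with $n=2$, then $z$ is not attracting.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By balance $A_{\theta\theta}$ is continuous, and $A_{\theta\theta}'=-2A_{r\theta}$ inside each wedge. So $\exp(2\int_\theta^sq)=A_{\theta\theta}(\theta)/A_{\theta\theta}(s)$, and $w$ is a positive multiple of $A_{\theta\theta}$. By \eqref{eq:average}, $\Gamma(z)$ is a positive multiple of $\Lambda(z)$.

(ii) Identify $F^\perp$ with $\R^n$, and write $A$ for the compression of $A_z$ to it. The chambers are simplicial cones in $\R^n$. Let $0\le\varphi\in C_c^\infty(\R^n)$. By the divergence theorem, the integral of $\tr(A\nabla^2\varphi)$ over a chamber is the sum over its walls of $-\int(A\nu)\cdot\nabla\varphi$, where $\nu$ is the inward normal. Split $A\nu$ into its normal and tangential parts. By balance, the normal parts cancel between the two chambers sharing a wall. Apply the divergence theorem within the wall to the tangential part. Each face $R$ of codimension two bounding the wall contributes $(\nu^\top At)\int_R\varphi$. By \eqref{eq:wedge},
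\[
\int_{\R^n}\tr(A\nabla^2\varphi)=-\sum_R\frac{\Lambda_R}{4\sin\xi_R}\int_R\varphi\le0,
\]
because $\Lambda_R=\lim_{s\downarrow0}\Lambda(z+sy)\ge0$ for $y$ in the relative interior of $R$.

Mollifying gives $\sum_{i,j}\partial_{ij}A^\epsilon_{ij}\le0$. Put $L=\frac12\tr(A^\epsilon\nabla^2)$. For Schwartz functions $u$ we then have $\int Lu\le0$ if $u\ge0$, and in general
\[
\int uLu=\frac12\int L(u^2)-\frac12\int\nabla u^\top A^\epsilon\nabla u\le-\frac\lambda2\|\nabla u\|_2^2.
\]
The coefficients are smooth with bounded derivatives, so the semigroup $P_t$ of $L$ and its adjoint preserve the Schwartz class. The first inequality shows that $P_t$ contracts $L^1$ as well as $L^\infty$. By duality so does $P_t^*$. Let $u=P_tf$ or $u=P_t^*f$, with $\|f\|_1\le1$. The second inequality and Nash's inequality $\|u\|_2^{2+4/n}\le C\|\nabla u\|_2^2\|u\|_1^{4/n}$ \cite{Nash} give
\[
\frac d{dt}\|u\|_2^2\le-C^{-1}\|u\|_2^{2+4/n},\qquad\text{so}\qquad\|u\|_2\le Ct^{-n/4}.
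\]
Hence $\|P_t\|_{L^1\to L^\infty}\le Ct^{-n/2}$, uniformly in $\epsilon$. By Lemma~\ref{lem:conv}, $\P_y^{A_z}(\rho(Y(t))<1)\le Ct^{-n/2}$.

Since $n\ge3$, the total time spent in $\{\rho<1\}$ has finite mean. If $z$ were attracting, then by Lemma~\ref{lem:index} the frozen diffusion would make infinitely many passages from $F$ to $\{\rho=1\}$. Each has mean duration at least $1/C$ by (E1), a contradiction.
\end{proof}

\begin{thm}[Balanced Models]\label{thm:balanced}
Let Assumption~\ref{ass} hold with $a$ balanced, and let $x\in E$. Then $X$ avoids $M$ during $(0,\zeta)$, $\P_x$-almost surely, if and only if $\Lambda(z)\ge0$ for every $z\in E$ with $n(z)=2$. If $\Lambda(z)<0$ at such a point of $M_3$, then triple collisions have positive probability.
\end{thm}
\begin{proof}
Combine Lemma~\ref{lem:balanced} with Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}[Concavity Criterion]\label{cor:concave}
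Let Assumption~\ref{ass} hold with
\[
a(x)=a^0(x)+\sum_{k=1}^d\sigma_k^2(x)\,e_{r_k(x)}e_{r_k(x)}^\top,
\]
where the symmetric matrix $a^0$ and the functions $\sigma_k^2$ are continuous on $E$. From any starting point, triple collisions during $(0,\zeta)$ have probability zero if and only if \eqref{eq:concave} holds. In that case there are no simultaneous collisions of two pairs either.
\end{cor}
\begin{proof}
The sum over $k$ contributes $\sigma_k^2+\sigma_{k+1}^2$ to $G^\tau_{kk}$ and $-\sigma_{k+1}^2$ to $G^\tau_{k,k+1}$. It contributes nothing to $G^\tau_{kl}$ for $l>k+1$. So $a$ is balanced. The quantity $\Lambda$ is linear in $a$. By \eqref{eq:average}, $a^0$ does not contribute to it, since the integral there vanishes for a constant matrix. Hence $\Lambda=0$ at two pairs, and $\Lambda=6(2\sigma_k^2-\sigma_{k-1}^2-\sigma_{k+1}^2)$ at a triple occupying ranks $k-1,k,k+1$. The points with $n=2$ are dense in $\{x\in E:x_{(k-1)}=x_{(k+1)}\}$. Now apply Theorem~\ref{thm:balanced}.
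\end{proof}

The case $\sigma_k=0$ contains \cite[Theorem~4.3]{IL}, without symmetry of the process or Lipschitz regularity. The case of constant $\sigma_k$ and $a^0=0$ is the criterion of \cite{IKS,Sar}.

\begin{eg}[Rank-Based Correlations]
Let Assumption~\ref{ass} hold with $a_{r_k(x)r_l(x)}(x)=\kappa_{kl}(x)$ for a continuous matrix $\kappa$. Then $G^\tau=G$ does not depend on $\tau$, so $a$ is balanced. Multiple collisions are absent if and only if
\[
G_{kk}+4G_{k,k+1}+G_{k+1,k+1}\le0\qquad\text{and}\qquad G_{kl}\le0\quad(l>k+1),
\]
each inequality being required only where its two gaps vanish. For constant $\kappa$ this is the condition of \cite{Sar} for the reflected Brownian motion formed by the gaps.
\end{eg}

\section{Stochastic Portfolio Theory}\label{sec:SPT}
The results also apply to market weights. Suppose that $X$ lives in the open unit simplex $\Delta_+^{d-1}$, that $c$ has kernel $\R\boldsymbol1$, and that Assumption~\ref{ass} holds on the tangent space. For an independent Brownian motion $W_0$ put $\tilde X=X+\boldsymbol1\int p(X)^{-1/2}dW_0$. This process satisfies an equation covered by Assumption~\ref{ass} on $E=\Delta_+^{d-1}+\R\boldsymbol1$. It has the same ranks and gaps as $X$, and $X$ is its projection along $\boldsymbol1$. So uniqueness in law and the collision criteria carry over to $X$.

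\subsection{Rank Volatility Stabilized Markets}
In the model of \cite{IL3} the capitalizations solve
\[
dS_i=\sum_{k=1}^d1_{\{r_k(S)=i\}}\Big(g_k\bar S\,dt+\sigma_k\sqrt{S_i\bar S}\,dW_i\Big),\qquad\bar S=S_1+\dots+S_d,
\]
with constants $g_k\in\R$ and $\sigma_k>0$. Assumption~\ref{ass} holds on $E=(0,\infty)^d$ with $p=1$. The coefficients grow linearly, so $\zeta$ is the first time a capitalization vanishes. By Theorem~\ref{thm:wellposed}, this equation and the autonomous equation for the weights $S/\bar S$ are unique in law up to that time. This answers the uniqueness question of \cite[Remark~2.7]{IL3} in the sense of laws.

The variance at rank $k$ is $\sigma_k^2S_{(k)}\bar S$, and the factor $S_{(k)}\bar S$ is common to colliding stocks. By Corollary~\ref{cor:concave}, there are no triple collisions before $\zeta$ if and only if $k\mapsto\sigma_k^2$ is concave.

\subsection{State-Dependent Atlas Models}
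Gu\'erin and Krell \cite{GK} propose the system
\[
dX_i=\sum_{k=1}^d1_{\{r_k(X)=i\}}\big(b_k(X_i)\,dt+\sigma_k(X_i)\,dW_i\big).
\]
Suppose that on an open interval $I$ the $b_k$ are Borel and locally bounded, and the $\sigma_k$ are positive and locally H\"older. Then the system is well posed in law on $E=I^d$ up to $\zeta$. It has no triple collisions if and only if $k\mapsto\sigma_k^2(y)$ is concave for every $y\in I$. Adding an independent name-based or market-wide noise with locally H\"older covariation does not change this criterion.

\section{Conclusion}\label{sec:conclusion}
For nondegenerate rank-based systems with discontinuous volatility, the occurrence of each type of multiple collision is decided by the frozen coefficients, under a regularity condition that is sharp on the logarithmic scale.

Some questions remain. At points with $n(z)\ge3$ that Lemma~\ref{lem:balanced} does not cover, the criterion is the sign of $\gamma(A_z)$. This number is the limit of a geometrically convergent iteration on one shell, but we have no closed formula for it. Our estimates need local ellipticity, so they say nothing about collisions on $\partial E$, such as several market weights vanishing together. Finally, Theorem~\ref{thm:wellposed} concerns uniqueness in law. We do not address pathwise uniqueness.

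\end{document}
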